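\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\triangleleft$}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\db}{\overline\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Holomorphic Morse Inequalities for Complex Manifolds with Corners}
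\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
{\bf Abstract.} We extend Demailly's weak and strong holomorphic Morse
inequalities to sets bounded by finitely many transversal hypersurfaces, with
salient and re-entrant corners of any codimension, and to complexes of sheaves
built from such sets. The line bundle is arbitrary, and the faces are subject to
a version of H\"ormander's condition $Z(q)$.

Each face contributes a curvature integral over its conormal cone. We show that
these terms are sharp in every codimension and deduce Morse inequalities along
pseudoconcave CR submanifolds.

{\bf Math.\ Subject Classification} 32L10, 32F10, 32V20, 32W05, 58J37.
}
\tableofcontents

\section*{Introduction}

In the asymptotic study of the powers $L^k$ of a Hermitian holomorphic line
bundle, $1/k$ plays the part of Planck's constant, and dimensions of cohomology
groups are compared with phase space volumes. The basic result is due to Demailly
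\cite{De}. If $X$ is a compact complex manifold of dimension $n$ and $X(q)$ is
the set where the curvature form $\Theta$ of $L$ is nondegenerate with exactly
$q$ negative eigenvalues, then
\begin{equation}\label{0.1}
\dim H^q(X,L^k)\le \frac{k^n}{n!}\int_{X(q)}|\Theta^n|+o(k^n).
\end{equation}
The strong inequalities, which concern alternating sums, also give lower bounds.

Bouche \cite{Bo} and Marinescu \cite{Ma} obtained such estimates on $q$-convex and
$q$-concave manifolds, under sign conditions on $\Theta$ near the ends. For an
arbitrary line bundle over a domain $\{\rho<0\}$ with smooth boundary, Berman
\cite{Be} showed that a boundary term has to be added to \eqref{0.1}. It is an
integral over the pairs $(x,t)$ with $\rho(x)=0$, $t>0$, for which
$\Theta+t\,dd^c\rho$ has index $q$ on the complex tangent space of the boundary.
A heat kernel proof was recently given by Hsiao, Marinescu and Zhu \cite{HMZ}.
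Similar integrals occur on CR manifolds of hypersurface type, see Getzler
\cite{Ge}, Hsiao and Marinescu \cite{HM}, and Hsiao and Zhu \cite{HZ}.

In all these results the real hypersurface is smooth. This property is lost as
soon as one takes intersections or unions. To our knowledge, the form of the
inequalities has remained open even for a domain bounded by two transversal
hypersurfaces.

Here we determine it for arbitrary finite unions of transversal intersections.
The simplest case is a compact manifold with corners
$K=\{\rho_a\le0 \text{ for all } a\in A\}$. For $J\subseteq A$ let $S_J$ be the
face of $K$ on which the $\rho_a$, $a\in J$, vanish. Under a condition $Z(q)$ on
the Levi forms of the faces we find
\begin{equation}\label{0.2}
\dim H^q(K,\cO(L^k))\le\frac{k^n}{n!}\sum_{J\subseteq A}\
\int_{(S_J\times\R_+^J)(q)}
\Big|\Big(\Theta+d\sum_{a\in J}t_a\,d^c\rho_a\Big)^n\Big|+o(k^n).
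\end{equation}
The integral extends over the points $(x,t)$ where $\Theta+\sum t_a\,dd^c\rho_a$
has index $q$ on the complex tangent space of $S_J$. The term $J=\emptyset$ is
Demailly's, and the terms with $|J|=1$ are Berman's. For a general union of
intersections, each face carries a finite complex of vector spaces. Its
cohomology prescribes the multiplicities and the shifts of degree with which the
face is counted. The full statement, including the strong inequalities and the
cohomology of the interior, is Theorem \ref{main}. Faces may have complex
tangencies. We do not treat hypersurfaces which fail to be transversal in the real
sense, nor non-embedded CR manifolds.

The proof replaces each wall $\rho_a=0$ by a barrier, that is, a convex weight
which rises from $0$ to $\infty$ in a layer of width $\eps$. The cohomology is then
computed from a \v Cech type complex of weighted Dolbeault complexes. Its
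individual terms need not satisfy any Levi condition. Wherever two terms carry the
same weight, however, they can cancel, and a parametrix shows that only the
cohomology of the faces contributes small eigenvalues. We count these as
$k\to\infty$. Rescaling the normal variables and letting $\eps\to0$ then yields the
integrals over the conormal cones.

Several ingredients are classical. Convex weights and complete metrics go back to
Andreotti and Vesentini \cite{AV}, and the integration by parts behind $Z(q)$ to
H\"ormander \cite{Ho}. The interpretation of the smooth boundary term as a limit
of Demailly's integrals appears in \cite{Be}. Conditions on all convex
combinations of Levi forms are familiar from the work of Airapetyan and Henkin
\cite{AH} and Laurent-Thi\'ebaut and Leiterer \cite{LL}. The counting of conormal
cones with multiplicities is modelled on Kashiwara's characteristic cycle, cf.\
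\cite{KS}, and on the Morse inequalities of Schapira and Tose \cite{ST} for
constructible sheaves. For the approximation of such cycles by graphs see Schmid
and Vilonen \cite{SV}.

Section 1 collects the spectral estimates which do not involve a boundary. In
Section 2 we state and prove the theorem. Section 3 contains the sharpness
example and the application to CR submanifolds.

{\em Conventions.} We write $d^c=\frac{i}{4\pi}(\db-\partial)$, so that
$\Theta=dd^c\varphi$ if a local holomorphic frame of $L$ has squared length
$e^{-\varphi}$. Real $(1,1)$-forms are identified with Hermitian forms. Such a form
has {\em index $p$} if it is nondegenerate with exactly $p$ negative eigenvalues.
Finally, $\R_+=[0,\infty)$.

\section{Manifolds without Boundary}

\subsection*{Counting Small Eigenvalues}

We use Hilbert complexes $(\cC,D)$ in the sense of \cite{BL}. Cohomology always
means $\ker D/\operatorname{im}D$, without closure. For $\mu>0$ the spectral
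subspaces of $DD^*+D^*D$ for $[0,\mu)$ form a subcomplex with contractible
orthogonal complement. The inclusion of this subcomplex and the orthogonal
projection onto it therefore induce mutually inverse isomorphisms in cohomology.

\begin{dfn}
Let $Y$ be a Hermitian manifold of dimension $n$ and $L$ a Hermitian holomorphic
line bundle on $Y$. By $Y(p)$ we denote the set where its curvature $\Theta$ has
index $p$. For $(0,p)$-forms with values in $L^k$ let
\[
Q(u)=\|\db u\|^2+\|\db^*u\|^2 .
\]
For $G\subseteq Y$ open, $N^p_G(\mu)$ is the supremum of the dimensions of spaces
of smooth $(0,p)$-forms with compact support in $G$ on which $Q(u)<\mu\|u\|^2$ for
$u\ne0$.
\end{dfn}

Thus $N_G^p(\mu)$ is the rank of the spectral projection for $[0,\mu)$ of the
Dirichlet realization of $\Box=\db\,\db^*+\db^*\db$ on $G$. If $Y$ is complete,
the compactly supported smooth forms are a core for $Q$, see \cite{AV}. We shall
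need the following consequence of Demailly's spectral theorem
\cite[Sections 2 and 3]{De}, see also \cite[Section 3.2]{MM}.

\begin{thm}\label{dem}
Let $G\subseteq Y$ be open and relatively compact. Then
\begin{align*}
\liminf_{k\to\infty}k^{-n}N^p_G(\eta k)
&\ge\frac1{n!}\int_{G\cap Y(p)}|\Theta^n|\qquad\text{for every }\eta>0,\\
\lim_{\eta\to0}\ \limsup_{k\to\infty}k^{-n}N^p_G(\eta k)
&\le\frac1{n!}\int_{\overline G\cap Y(p)}|\Theta^n| .
\end{align*}
\end{thm}

The result is usually stated for smoothly bounded $G$. The above form follows
since $N^p_G$ increases with $G$.

\subsection*{A Lower Bound for the Energy}

Let $B$ be the Hermitian endomorphism of $T^{1,0}Y$ which represents
$\partial\db\varphi$, and let $\mu_1\le\dots\le\mu_n$ be its eigenvalues. We put
\[
\kappa_p(B)=\sum_{i\le p}\max(\mu_i,0)+\sum_{i>p}\max(-\mu_i,0).
\]
This function vanishes on $Y(p)$. The next lemma is a form of H\"ormander's
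estimate \cite{Ho} which needs no upper bound for $B$.

\begin{lemma}\label{energy}
Suppose that on an open set $G\subseteq Y$ we have $B+C_0\ge1$, with $C_0\ge1$, and
$\kappa_p(B)\ge c>0$. Suppose also that the following are bounded by $C_1$ on $G$:
the curvature and the torsion of the Chern connection of $Y$, the covariant
derivative of the torsion, and the first two covariant derivatives of
$(B+C_0)^{-1}$. Then
\[
Q(u)\ge\tfrac12\,ck\,\|u\|^2
\]
for $k\ge k_0(n,c,C_0,C_1)$ and all smooth $(0,p)$-forms $u$ with compact support
in $G$.
\end{lemma}

\begin{proof}
Let $\nabla=\nabla'+\nabla''$ be the connection on $\Lambda^{0,p}\otimes L^k$
induced by the Chern connections, split by type. We write $\equiv$ for equality
up to terms bounded by $C\|u\|(\|u\|+\|\nabla''u\|)$, with $C$ independent of $k$.
If a tensor $T$ and its covariant derivative are bounded, then
$(T\nabla u,u)\equiv0$, because an integration by parts turns $\nabla'$ on the
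first factor into $\nabla''$ on the second. Hence the Bochner--Kodaira formula
reads
\[
Q(u)\equiv\|\nabla''u\|^2+k(\widehat Bu,u),
\]
where $\widehat B\ge\mu_1+\dots+\mu_p$ is the derivation of $\Lambda^{0,p}$
induced by $B$.

For $0<\sigma<1$ choose a smooth function $w$ with $0\le w\le1-\sigma$ which equals
$1-\sigma$ on $(-\infty,-\sigma]$ and vanishes on $\R_+$. Then $W=w(B)$ is a smooth
function of $(B+C_0)^{-1}$ and so has two bounded derivatives. Integrating by parts
twice and commuting $\nabla'$ with $\nabla''$ we get
\[
0\le(W\nabla'u,\nabla'u)\equiv(W\nabla''u,\nabla''u)+k(\tr(WB)u,u).
\]
As $W\le1-\sigma$, it follows that
\[
Q(u)\ge\sigma\|\nabla''u\|^2+k\big((\mu_1+\dots+\mu_p-\tr WB)u,u\big)
-C\|u\|(\|u\|+\|\nabla''u\|).
\]
Now $-w(\mu_i)\mu_i\ge\max(-\mu_i,0)-\sigma C_0$. The function in the middle term
is therefore at least $c-n\sigma C_0$. Take $\sigma\le c/(4nC_0)$ and absorb the
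last term.
\end{proof}

\section{Manifolds with Corners}

From now on $X$ is a complex manifold of dimension $n$, not necessarily compact,
and $L$ is a Hermitian holomorphic line bundle on $X$ with curvature $\Theta$.
We fix a finite family $(\rho_a)_{a\in A}$ of smooth real functions. For
$I\subseteq A$ and $\delta\in\R$ let
\[
K_I=\bigcap_{a\in I}\{\rho_a\le0\},\qquad
U_I^\delta=\bigcap_{a\in I}\{\rho_a<\delta\},\qquad
Z_I=\bigcap_{a\in I}\{\rho_a=0\}.
\]

\subsection*{Faces and Morse Integrals}

\begin{dfn}\label{cc}
A {\em corner complex} is a finite-dimensional complex $(V,b)$ of complex vector
spaces, with a decomposition $V=\bigoplus_{I\subseteq A}V_I$ into graded subspaces
such that $b(V_I)\subseteq\bigoplus_{I'\supseteq I}V_{I'}$. Whenever $V_I\neq0$ we
require that
\begin{itemize}
\item[(i)] $U^\delta_I$ is relatively compact for some $\delta>0$;
\item[(ii)] for each $J\subseteq I$, the $d\rho_a$, $a\in J$, are linearly
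independent at every point of $Z_J$.
\end{itemize}
Together with the restriction maps, $b$ makes $\cF=\bigoplus V_I\otimes\C_{K_I}$
a complex of sheaves on $X$. We denote by $H^q(V,L^k)$ the hypercohomology of
$\cF\otimes\cO(L^k)$.
\end{dfn}

Let $\cD^p$ be the sheaf of $L^k$-valued $(0,p)$-forms $u$ for which $u$ and
$\db u$ are locally square integrable. These sheaves form a fine resolution of
$\cO(L^k)$. Hence $H^q(V,L^k)$ is the cohomology of the total complex
$\bigoplus V_I\otimes\Gamma(K_I,\cD^\bullet)$. Replacing $K_I$ by $U_I^0$ in this
complex, we obtain the {\em interior cohomology} $H^q_\circ(V,L^k)$.

\begin{dfn}
For disjoint $J,P\subseteq A$ we define the {\em face}
\[
S(J,P)=\{x\in Z_J:\ \rho_a(x)\le0\text{ for }a\in P,\ \
\rho_a(x)\ge0\text{ for }a\notin P\}
\]
and the subquotient complex $V[J,P]=\bigoplus_{J\subseteq I\subseteq J\cup P}V_I$.
The {\em multiplicities} of the face are $m^j(J,P)=\dim H^j(V[J,P])$.
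For $x\in Z_J$ we put
\[
m_J^j(x)=m^j\big(J,\{a:\rho_a(x)<0\}\big).
\]
\end{dfn}

\begin{exa}\label{cech}
Let $K=K_{I_1}\cup\dots\cup K_{I_l}$. Assume that each $I_i$ satisfies (i) and that
their union satisfies (ii). Let $V$ be the cochain complex of the simplex with
vertices $1,\dots,l$, and place the basis vector of a face $\sigma$ of this simplex
in $V_I$, where $I=\bigcup_{i\in\sigma}I_i$. The Mayer--Vietoris resolutions give
\[
H^q(V,L^k)=H^q(K,\cO(L^k)),\qquad
H^q_\circ(V,L^k)=H^q(U^0_{I_1}\cup\dots\cup U^0_{I_l},\cO(L^k)).
\]
For the intersection $K=K_A$, each face $K\cap Z_J$ has multiplicity one in degree
$0$. For the union $K=\bigcup\{\rho_a\le0\}$, the re-entrant face $S(J,\emptyset)$,
$J\neq\emptyset$, has multiplicity one in degree $|J|-1$. If $K$ is the set where
at least two of three functions are $\le0$, the corner of codimension three has
multiplicity two in degree $1$.
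\end{exa}

For $x\in X$ and $t\in\R_+^J$ we write
\[
T_J(x)=\bigcap_{a\in J}\ker\partial\rho_a(x)\subseteq T^{1,0}_xX,\qquad
\cL_t=\sum_{a\in J}t_a\,dd^c\rho_a,\qquad \supp t=\{a:t_a>0\}.
\]

\begin{dfn}\label{Z}
$V$ satisfies {\em condition $Z(q)$} if the following holds. Whenever
$m^j(J,P)\ne0$ and $p=q-j\in[0,n]$, for all $x\in S(J,P)$ and all nonzero
$t\in\R_+^J$, either
\begin{itemize}
\item[(a)] $\cL_t$ has at most $n-|J|-p-1$ nonnegative eigenvalues on $T_J(x)$, or
\item[(b)] $\cL_t$ has at most $p-1$ nonpositive eigenvalues on $T_{\supp t}(x)$.
\end{itemize}
\end{dfn}

Where the $\partial\rho_a$, $a\in J$, are independent, (a) asks for at least $p+1$
negative eigenvalues. For a smoothly bounded domain we recover H\"ormander's
condition that the Levi form have at least $q+1$ negative or at least $n-q$ positive
eigenvalues. Condition $Z(q)$ does not involve $L$, and it is void for large $|q|$.

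\begin{dfn}
Let $J$ be contained in some $I$ with $V_I\neq0$. On the $2n$-dimensional conormal
cone $\Lambda_J=Z_J\times\R_+^J$ we consider the closed form
\[
\omega_J=\Theta+d\sum_{a\in J}t_a\,d^c\rho_a .
\]
Let $\Lambda_J(p)$ be the set of $(x,t)$ such that the $\partial\rho_a(x)$,
$a\in J$, are independent and $\Theta+\cL_t$ has index $p$ on $T_J(x)$. The
{\em Morse integrals} are
\[
M_q=\frac1{n!}\sum_J\sum_j\int_{\Lambda_J(q-j)}m^j_J(x)\,|\omega_J^n| .
\]
\end{dfn}

We have $\omega_J^n=0$ if $|J|>n$, and otherwise
\begin{equation}\label{top}
\frac{\omega_J^n}{n!}=\bigwedge_{a\in J}(dt_a\wedge d^c\rho_a)\wedge
\frac{(\Theta+\cL_t)^{n-|J|}}{(n-|J|)!}.
\end{equation}
So the union of the $\Lambda_J(p)$ is exactly the set where $\omega_J^n\neq0$.
We will prove:

\begin{thm}\label{main}
Let $q_1\le q_2$ be integers with $q_2-q_1$ even, and let $V$ be a corner complex
which satisfies $Z(q)$ for $q_1\le q\le q_2$. For these $q$ the integral $M_q$ is
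finite, and $H^q(V,L^k)$ is finite-dimensional for large $k$. Moreover,
\begin{equation}\label{morse}
\sum_{q=q_1}^{q_2}(-1)^{q-q_1}\dim H^q(V,L^k)\le
k^n\sum_{q=q_1}^{q_2}(-1)^{q-q_1}M_q+o(k^n).
\end{equation}
If $V$ also satisfies $Z(q_1-1)$, the same holds for $H^q_\circ(V,L^k)$.
\end{thm}

The case $q_1=q_2$ is the weak inequality, which contains \eqref{0.2}. Taking $q_1$
very negative or $q_2$ very large gives the two families of strong inequalities.

\subsection*{The Barriers}

Fix a complete Hermitian metric $g$ on $X$. Fix also a smooth function $\beta$ on
$(-\infty,0)$ which vanishes on $(-\infty,-1]$, has $\beta''>0$ on $(-1,0)$, and
satisfies $\beta'(s)=s^{-2}$ near $0$. For small $\eps>0$ let
$\chi(s)=\eps\beta(s/\eps)$. For $|\delta|\le\eps$ we define on $U_J^\delta$
\[
t_a=\chi'(\rho_a-\delta),\qquad \lambda_J=1+\sum_{a\in J}t_a,\qquad
\phi_J=\sum_{a\in J}\chi(\rho_a-\delta).
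\]
We equip $U^\delta_J$ with the metric $\lambda_Jg$ and multiply the metric of $L$ by
$e^{-\phi_J}$. The metric $\lambda_Jg$ is complete, since
$t_a=\eps^2(\delta-\rho_a)^{-2}$ near $\rho_a=\delta$. The new curvature of $L$ is
\begin{equation}\label{curv}
\Theta_J=\Theta+d\sum_{a\in J}t_a\,d^c\rho_a
=\Theta+\cL_t+\sum_{a\in J}\chi''(\rho_a-\delta)\,d\rho_a\wedge d^c\rho_a .
\end{equation}
On $U_J^\delta$, the notions of Section 1 will refer to these data. In particular
we have the endomorphism $B_J$, the sets $U_J^\delta(p)$, and the Hilbert space
$L^2(U^\delta_J)$ of $L^k$-valued $(0,\bullet)$-forms.

In the sequel, constants $C$ may depend on $\eps$ and on the parameter $\gamma$
introduced below. They never depend on $k$, on $\delta$, or on the parameter $\eta$.

\begin{lemma}\label{geom}
{\rm(a)} For $J\subseteq J'$ and $\delta'\le\delta$, the restriction
$L^2(U_J^\delta)\to L^2(U_{J'}^{\delta'})$ increases the density of the squared
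norm at most by a factor $C$. If $a\in J'\setminus J$, the factor is at most
$Ce^{-(k-1)\chi(\rho_a-\delta')}$.

{\rm(b)} On the part of $U_J^\delta$ lying in a fixed compact subset of $X$, there
are bounds $C_0,C_1$ as in Lemma \ref{energy} which are independent of $\delta$.
\end{lemma}

\begin{proof}
(a) For a $(0,p)$-form the density is $|u|_g^2\lambda_J^{n-p}e^{-k\phi_J}dV_g$. Let
$\psi_k=(1+\chi')^ne^{-k\chi}$. The derivative of $\log\psi_k$ vanishes for
$s\le-\eps$ and is bounded above on $[-\eps,0)$, uniformly in $k\ge1$. Hence
$\psi_k(s')\le C\psi_k(s)$ for $s\le s'$. In particular
$\psi_k=\psi_1e^{-(k-1)\chi}\le Ce^{-(k-1)\chi}$. It remains to note that
\[
\frac{1+\sum t_a'}{1+\sum t_a}\le\prod\frac{1+t_a'}{1+t_a}
\qquad\text{for }0\le t_a\le t_a' .
\]

(b) From the form of $\beta$ near $0$ we have, for each $i\ge0$,
\[
|\chi^{(i+1)}|\le C(1+\chi')^{1+i/2},\qquad
|\chi^{(i+2)}|\le C(1+\chi'')(1+\chi')^{i/2}.
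\]
Measured in the metric $\lambda_Jg$, each derivative gains a factor
$\lambda_J^{-1/2}$. So $d\log\lambda_J$, $1/\lambda_J$ and $t_a/\lambda_J$ are
bounded together with their derivatives. This bounds the torsion, its derivative,
and the curvature. By \eqref{curv},
\begin{equation}\label{BJ}
B_J=B'+\sum_{a\in J}\nu_aE_a,\qquad \nu_a=\chi''(\rho_a-\delta)/\lambda_J\ge0 .
\end{equation}
Here $B'$ is bounded with bounded derivatives, and $E_a\ge0$ represents the form
$|\partial\rho_a|^2$ with respect to $g$. We have $\nu_a\le C\lambda_J^{1/2}$ and
$|\nabla^i\nu_a|\le C(1+\nu_a)$. A conformal change does not affect the Chern
connection on endomorphisms, so $|\nabla^iE_a|\le C\lambda_J^{-1/2}$ for $i=1,2$.

Choose $C_0$ with $\widetilde B=B_J+C_0\ge1+\sum\nu_aE_a$. The preceding estimates
show that $\widetilde B^{-1/2}(\nabla^i\widetilde B)\widetilde B^{-1/2}$ is bounded
for $i=1,2$. Therefore the first two derivatives of $\widetilde B^{-1}$ are bounded.
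\end{proof}

Until the proof of Theorem \ref{main} we assume $Z(q)$ for a fixed $q$. We call
$(J,P,j)$ {\em active} if $m^j(J,P)\neq0$ and $0\le q-j\le n$, and we then write
$p=q-j$. Sums over $(J,P,j)$ are taken over the active triples.

\begin{lemma}\label{gap}
There are $R>1$ and $c>0$ with the following property for all small $\eps$ and all
$|\delta|\le\eps$. Let $(J,P,j)$ be active, and let $y\in U_J^\delta$ satisfy
\[
\rho_a(y)\le-\eps\ \ (a\in P),\qquad\rho_a(y)\ge-3\eps\ \ (a\notin P),\qquad
\lambda_J(y)\ge R .
\]
Then $\kappa_p(B_J(y))\ge c$. In particular, $y\notin U_J^\delta(p)$.
\end{lemma}

\begin{proof}
Otherwise there are an active triple and a sequence of data with $\eps\to0$,
$\lambda_J(y)\to\infty$ and $\kappa_p(B_J(y))\to0$. By \ref{cc}(i) we may assume
that $y\to x\in S(J,P)$ and $t/\lambda_J\to t^0\neq0$. In \eqref{BJ}, $B'$ then
tends to the endomorphism given by a positive multiple of $\cL_{t^0}(x)$. Moreover,
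$\nu_a\to\infty$ for $a\in\supp t^0$, since $\beta''/\beta'\to\infty$ at $0$.

Suppose that \ref{Z}(a) holds at $(x,t^0)$. Choose subspaces of $T_J(y)$ of
dimension $n-|J|$. A subsequence converges to a subspace of $T_J(x)$, on which
$\cL_{t^0}$ has at least $p+1$ negative eigenvalues. Since $B_J=B'$ on $T_J(y)$, we
get $\limsup\mu_{p+1}<0$. This contradicts $\kappa_p\to0$.

Suppose that \ref{Z}(b) holds, so that $p\ge1$. As $\mu_p\le\kappa_p\to0$, there are
$p$-dimensional subspaces on which $B_J\le o(1)$. Any limit of them lies in
$T_{\supp t^0}(x)$, and $\cL_{t^0}\le0$ on it. This contradicts (b).
\end{proof}

Let $X_P$ be the set of points at which $\rho_a<-\eps$ precisely for $a\in P$, and
put
\[
M_q(\eps)=\frac1{n!}\sum_{J,P,j}m^j(J,P)\int_{X_P\cap U_J^0(p)}|\Theta_J^n| .
\]

\begin{prop}\label{limit}
$M_q$ is finite, and $M_q(\eps)\to M_q$ as $\eps\to0$.
\end{prop}

\begin{proof}
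Fix $J$ and $j$. On the domains of integration we have $-\eps\le\rho_a<0$ for
$a\in J$, and $\lambda_J<R$ by Lemma \ref{gap}. For small $\eps$ these domains lie in
a tubular neighborhood of a compact part of $Z_J$, in which the $\rho_a$, $a\in J$,
serve as normal coordinates. Let $\Psi_\eps(x,s)$ be the point over $x\in Z_J$ with
$\rho_a=\eps s_a$. At this point $t_a=\beta'(s_a)$. Since $R$ does not depend on
$\eps$, the pulled back domains lie in a fixed compact subset of
$Z_J\times[-1,0)^J$.

By the first formula in \eqref{curv}, $\Psi_\eps^*\Theta_J$ converges, uniformly on
compact sets, to the pullback of $\omega_J$ under $t_a=\beta'(s_a)$. This
substitution is a diffeomorphism of $(-1,0)^J$ onto $(0,\infty)^J$. At a point where
$\omega_J^n=0$ the integrand thus tends to $0$. If $s\in(-1,0)^J$ and
$(x,t)\in\Lambda_J(p')$, the second formula in \eqref{curv} shows that $\Theta_J$ has
index $p'$ at $\Psi_\eps(x,s)$ for small $\eps$. Indeed, the last sum there is
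nonnegative with kernel $T_J$, and it is of size $1/\eps$ on a complement of $T_J$.

Finally, $V[J,P]$ depends only on those $a\in P$ for which $J\cup\{a\}$ is contained
in some $I$ with $V_I\ne0$. By \ref{cc}(ii), such a function $\rho_a$ is nonzero
almost everywhere on $Z_J$. So for almost all $x$ the multiplicity attached to
$\Psi_\eps(x,s)$ equals $m_J^j(x)$ for small $\eps$. Both assertions now follow by
dominated convergence.
\end{proof}

\subsection*{The Weighted Complex}

Choose an inner product on $V$ for which the spaces $V_I^j$ are mutually orthogonal.
For $0<\eta<1$ we consider
\[
\cC_\delta=\bigoplus_IV_I\otimes L^2(U_I^\delta),\qquad
D=\db+\tau b,\qquad\tau=(\eta^3k)^{1/2}.
\]
Here $\db$ has its maximal domain and acts on $V^j\otimes L^2$ with the sign
$(-1)^j$, while $b$ is combined with the restriction maps. By Lemma \ref{geom}(a),
$\|b\|\le C$, and $\cC_\delta$ is a Hilbert complex. The restrictions
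$r:\cC_\delta\to\cC_{\delta'}$, $\delta'\le\delta$, are chain maps of norm at most
$C$. The factor $\tau$ can be removed by rescaling $V^j$ by $\tau^j$. For
$\delta\downarrow0$ the $U_I^\delta$ form a neighborhood basis of $K_I$, and therefore
\begin{equation}\label{dirlim}
H^q(V,L^k)=\varinjlim_{\delta\downarrow0}H^q(\cC_\delta).
\end{equation}
We denote by $\cE_\delta\subseteq\cC_\delta$ the spectral subcomplex for the interval
$[0,\eta^4k)$ and by $\Pi_\delta$ the orthogonal projection onto it.

For $|\delta|\le\gamma\le\eps$ we introduce the open sets
\begin{align*}
G_P&=\{\rho_a<-\eps-\gamma\text{ for }a\in P,\ \
\rho_a>-\eps-2\gamma\text{ for }a\notin P\},\\
G_P'&=\{\rho_a<-\eps-\gamma\text{ for }a\in P,\ \
\rho_a>-\eps+2\gamma\text{ for }a\notin P\}.
\end{align*}
The $G_P$ cover $X$, and the $G_P'\subseteq G_P$ are pairwise disjoint. For an active
triple let $O_{J,P}$ and $O'_{J,P}$ be the intersections of $G_P$ and $G'_P$ with
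$\{y\in U_J^0:\lambda_J(y)<4R\}$, where $\lambda_J$ is formed with $\delta=0$. These
sets are relatively compact in $U_J^0$, and their counting functions will refer to
the data for $\delta=0$.

We exclude the countably many $\eps$ for which one of the sets $\{\rho_a=-\eps\}$
has positive measure. As $\gamma\to0$, the characteristic functions of
$\overline{G_P}$ and $G_P'$ then tend to that of $X_P$ almost everywhere.

Now let $\alpha>0$ be given. {\em We choose $\eps$, then $\gamma$, then $\eta$
sufficiently small, then $k$ sufficiently large, and finally
$|\delta|,|\delta'|\le\delta(k)$ sufficiently small.} By Proposition \ref{limit},
Lemma \ref{gap} and Theorem \ref{dem} we then have
\begin{align}
\sum_{J,P,j}m^j(J,P)\,N^p_{O_{J,P}}(3\eta k)&\le(M_q+\alpha)k^n,\label{up}\\
\sum_{J,P,j}m^j(J,P)\,N^p_{O'_{J,P}}(\eta^6k)&\ge(M_q-\alpha)k^n.\label{low}
\end{align}
This order of choices is understood in the next three statements.

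On $G_P$ the barriers with $a\in P$ vanish. There the domain, metric and weight
belonging to $I$ depend only on $J=I\setminus P$. Elements of $\cC_\delta$ supported
in $G_P$ may thus be identified, isometrically and compatibly with $D$, with elements
of the model complex
\begin{equation}\label{model}
\bigoplus_{J\subseteq A\setminus P}V[J,P]\otimes L^2(U_J^\delta)
\end{equation}
supported in $G_P$. With respect to $V=\bigoplus_JV[J,P]$ we have $b=b_0+b_1$, where
$b_0$ is the differential of the $V[J,P]$ and $b_1$ strictly increases $J$. Let
$\cH_J=\ker b_0\cap\ker b_0^*\subseteq V[J,P]$. Then $\dim\cH^j_J=m^j(J,P)$.

\subsection*{The Upper Bound}

\begin{lemma}\label{core}
For an active triple,
$N^p_{G_P\cap U_J^\delta}(\eta k)\le N^p_{O_{J,P}}(3\eta k)$.
\end{lemma}

\begin{proof}
Write $1=\vartheta_1^2+\vartheta_2^2$ with smooth functions of $\lambda_J$, supported
in $\{\lambda_J<2R\}$ and $\{\lambda_J>R\}$, respectively. For smooth $u$ with compact
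support in $G_P\cap U_J^\delta$ we have
\[
Q(\vartheta_1u)+Q(\vartheta_2u)\le Q(u)+C\|u\|^2 .
\]
Lemmas \ref{energy}, \ref{geom}(b) and \ref{gap} give
$Q(\vartheta_2u)\ge\frac c2k\|\vartheta_2u\|^2$. If $Q(u)<\eta k\|u\|^2$, with
$\eta<c/4$ and $\eta k>C$, it follows that
$Q(\vartheta_1u)<2\eta k\|\vartheta_1u\|^2$. In particular $\vartheta_1u\neq0$.

For small $\delta$ the form $\vartheta_1u$ is supported in $O_{J,P}$. On the closure
of this set the metric and the weight converge smoothly as $\delta\to0$, and $\Box$
is elliptic. Since $k$ is fixed before $\delta$, we obtain
$Q(\vartheta_1u)<3\eta k\|\vartheta_1u\|^2$ for the data with $\delta=0$.
\end{proof}

The next step shows that only the cohomology of the faces has to be counted.

\begin{prop}\label{upper}
$\dim\cE_\delta^q\le(M_q+\alpha)k^n$.
\end{prop}

\begin{proof}
We first construct an approximate contraction of the model \eqref{model}. Let
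$\iota_0$ be the inclusion of $\cH=\bigoplus\cH_J$ into $V$ and $\pi_0$ the
orthogonal projection onto $\cH$. Choose $h_0$ of degree $-1$, preserving each
$V[J,P]$, with $b_0h_0+h_0b_0=1-\iota_0\pi_0$. The maps $b_1h_0$ and $h_0b_1$ are
nilpotent. As in the homological perturbation lemma \cite{Gu}, put
\[
h=h_0(1+b_1h_0)^{-1},\qquad\iota=(1+h_0b_1)^{-1}\iota_0,\qquad
\pi=\pi_0(1+b_1h_0)^{-1}.
\]
Then
\begin{equation}\label{hpl}
bh+hb=1-\iota\pi .
\end{equation}
To check this, multiply by $1+h_0b_1$ from the left and by $1+b_1h_0$ from the right,
and use $bb_1+b_1b=b_1^2$. Each of $h,\iota,\pi$ maps the summand with index $J$ into
the summands with indices $J'\supseteq J$. By Lemma \ref{geom}(a) they therefore act,
via restriction, as operators of norm at most $C$. Moreover, $h$ anticommutes with
$\db$, while $\iota$ and $\pi$ commute with it.

On each complete manifold $U_J^\delta$ let
\[
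\Gamma=\db^*(\eta^2k+\Box)^{-1},\qquad F=\eta^2k\,(\eta^2k+\Box)^{-1}.
\]
Then $\db\Gamma+\Gamma\db=1-F$ on the domain of $\db$, and
$\tau\|\Gamma\|\le\sqrt\eta$. We let these operators act on
$\bigoplus\cH_J\otimes L^2(U_J^\delta)$, with the same signs for $\Gamma$ as for
$\db$, and define
\[
\cK_P=\tau^{-1}h+\iota\Gamma\pi .
\]
This operator preserves the domain of $D$ and has norm at most $C/\tau$. By
\eqref{hpl},
\[
D\cK_P+\cK_PD=1-\iota F\pi+\tau(b\,\iota\Gamma\pi+\iota\Gamma\pi\,b)
=1-\iota F\pi+O(\sqrt\eta).
\]

Choose smooth functions $\theta_P$, supported in $G_P$, with $\sum\theta_P^2=1$. Then
$\cK=\sum\theta_P\cK_P\theta_P$ acts on $\cC_\delta$. The commutators $[D,\theta_P]$
are bounded by $C$. For large $k$ we thus have
\begin{equation}\label{par}
D\cK+\cK D=1-\sum_P\iota\,\theta_PF\theta_P\,\pi+O(\sqrt\eta),
\end{equation}
where $\iota$ and $\pi$ depend on $P$.

In total degree $q$, the operator $\theta_PF\theta_P$ acts on $m^j(J,P)$ copies of the
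$(0,p)$-forms on $U_J^\delta$, for each active triple. For such a form $u$, the form
$v=F\theta_Pu$ satisfies $\|v\|\le\|u\|$ and $Q(v)\le\eta^2k\|u\|^2$. Hence
$Q(\theta_Pv)\le(2\eta^2k+C)\|u\|^2$. By completeness, $\theta_Pv$ lies in the
Dirichlet form domain of $G_P\cap U_J^\delta$. If $\Pi$ denotes the Dirichlet spectral
projection of this set for $[0,\eta k)$, then
\[
\|(1-\Pi)\theta_PF\theta_Pu\|^2\le\frac{2\eta^2k+C}{\eta k}\|u\|^2\le3\eta\|u\|^2 .
\]
So in degree $q$ formula \eqref{par} takes the form
$1=D\cK+\cK D+\cR+O(\sqrt\eta)$, and Lemma \ref{core} and \eqref{up} give
$\rank\cR\le(M_q+\alpha)k^n$.

Let $u\in\cE^q_\delta$ with $\cR u=0$. Both $\|Du\|$ and $\|D^*u\|$ are at most
$\eta^2\sqrt k\,\|u\|=\tau\sqrt\eta\,\|u\|$. Consequently
\[
\|u\|^2\le|(\cK u,D^*u)|+|(\cK Du,u)|+C\sqrt\eta\,\|u\|^2\le C'\sqrt\eta\,\|u\|^2 .
\]
For small $\eta$ this forces $u=0$. Thus $\cR$ is injective on $\cE^q_\delta$.
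\end{proof}

\subsection*{The Lower Bound}

Because of the limit in \eqref{dirlim}, we need a lower bound which survives a change
of $\delta$.

\begin{prop}\label{lower}
For $\delta'\le\delta$, the map $\Pi_{\delta'}r:\cE^q_\delta\to\cE^q_{\delta'}$ has
rank at least $(M_q-\alpha)k^n$.
\end{prop}

\begin{proof}
For each active triple choose a space of smooth $(0,p)$-forms $f$ with compact support
in $O'_{J,P}$, of dimension $N^p_{O'_{J,P}}(\eta^6k)$, on which
$Q(f)\le\eta^6k\|f\|^2$ for $\delta=0$. Tensor it with $\cH_J^j$ and regard the result
as a subspace of $\cC^q_\delta$. Different triples give forms with disjoint supports or
with values in orthogonal summands of $V$. By \eqref{low}, the sum $\mathcal W$ of these
spaces has dimension at least $(M_q-\alpha)k^n$.

The space $\mathcal W$ is finite-dimensional and independent of $\delta$. For small
$\delta$ its norm is within a factor $2$ of that for $\delta=0$, and
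$\|\db w\|^2+\|\db^*w\|^2\le2\eta^6k\|w\|^2$ for $w\in\mathcal W$.

On $G_P'$ we have $b_0w=b_0^*w=0$. Every component of $b_1$ adds some $a\notin P$ to
$J$, and $\chi(\rho_a-\delta)\ge\chi(-\eps+\gamma)>0$ on $G_P'$. By Lemma
\ref{geom}(a), the pointwise norms of $b_1$ and $b_1^*$ on $G_P'$ are therefore
exponentially small in $k$. For small $\eta$ and large $k$ we conclude that
\[
\|Dw\|^2+\|D^*w\|^2\le\eta^5k\|w\|^2,\qquad\text{hence}\qquad
\|w-\Pi_\delta w\|\le\sqrt\eta\,\|w\| .
\]
The same holds for $\delta'$. Since $rw=w$ and $\|r\|\le C$, we get
$\|w-\Pi_{\delta'}r\Pi_\delta w\|\le C\sqrt\eta\,\|w\|$ in $\cC_{\delta'}$. For small
$\eta$, the map $\Pi_{\delta'}r\Pi_\delta$ is thus injective on $\mathcal W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The $M_q$ are finite by Proposition \ref{limit}. Given $\alpha>0$, we choose the
parameters simultaneously for all $q\in[q_1,q_2]$. By Propositions \ref{upper} and
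\ref{lower},
\begin{equation}\label{dimE}
|\dim\cE^q_\delta-M_qk^n|\le\alpha k^n
\end{equation}
for these $q$, and the chain map $f=\Pi_{\delta'}r:\cE_\delta\to\cE_{\delta'}$ has
kernel and cokernel of dimension at most $2\alpha k^n$ in these degrees. It induces the
restriction map $H^q(\cC_\delta)\to H^q(\cC_{\delta'})$.

Suppose that $z\in\cE^q_\delta$ is a cocycle with $fz=De'$. If $e'=fe$, then
$z-De\in\ker f$. This shows that
\begin{equation}\label{ker}
\dim\ker H^q(f)\le\dim\ker f^q+\dim\operatorname{coker}f^{q-1}\le4\alpha k^n,
\qquad q_1<q\le q_2 .
\end{equation}

Write $h^q=\dim H^q(V,L^k)$ and $h^q_\delta=\dim H^q(\cC_\delta)$. The $h^q_\delta$ are
bounded as $\delta\downarrow0$. By \eqref{dirlim}, $h^q$ is therefore finite, and
$H^q(\cC_\delta)\to H^q(V,L^k)$ is onto for small $\delta>0$. The kernel of this map is
$\ker H^q(f)$ for a suitable $\delta'$. Hence
\begin{equation}\label{comp}
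h^q\le h^q_\delta\quad(q_1\le q\le q_2),\qquad
h^q_\delta\le h^q+4\alpha k^n\quad(q_1<q\le q_2).
\end{equation}
Since $q_2-q_1$ is even,
\[
\sum_{q=q_1}^{q_2}(-1)^{q-q_1}\big(\dim\cE_\delta^q-h^q_\delta\big)
=\dim D\cE_\delta^{q_1-1}+\dim D\cE_\delta^{q_2}\ge0 .
\]
Together with \eqref{dimE} and \eqref{comp}, this gives \eqref{morse} with an error of
at most $5(q_2-q_1+1)\alpha k^n$ for all large $k$. As $\alpha$ was arbitrary,
\eqref{morse} follows.

For the interior cohomology we let $\delta\uparrow0$. The complex defining
$H^q_\circ(V,L^k)$ is the inverse limit of the domains of $D$ in the $\cC_\delta$. This
system satisfies the Mittag-Leffler condition: by cutting off, one sees that its image in
$\cC_{\delta'}$ is the same for all $\delta>\delta'$. If $Z(q_1-1)$ holds as well, we
include this degree in the choice of the parameters. Then $H^{q-1}(\cC_\delta)$ is
finite-dimensional for $q_1\le q\le q_2$, and Milnor's exact sequence gives
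\[
H^q_\circ(V,L^k)=\varprojlim_{\delta\uparrow0}H^q(\cC_\delta).
\]
The spaces on the right have bounded dimension. Fix $\delta'<0$. For $\delta$ close to
$0$, the limit injects into $H^q(\cC_\delta)$, and both spaces have the same image in
$H^q(\cC_{\delta'})$. By \eqref{ker}, the inequalities \eqref{comp} now hold with
$h^q=\dim H^q_\circ(V,L^k)$, and we conclude as before.
\end{proof}

\section{Sharpness and Applications}

Theorem \ref{main} for the degree $q$, and for the three degrees $q-1,q,q+1$, gives a
two-sided estimate.

\begin{cor}\label{two}
If $V$ satisfies $Z(q-1)$, $Z(q)$ and $Z(q+1)$, then
\[
(M_q-M_{q-1}-M_{q+1})k^n-o(k^n)\le\dim H^q(V,L^k)\le M_qk^n+o(k^n).
\]
In particular, let $K$ be as in Example \ref{cech}. If $Z(0)$ and $Z(1)$ hold and
$M_0>M_1$, then the dimension of the space of germs of holomorphic sections of $L^k$
along $K$ grows exactly like $k^n$.
\end{cor}

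We show next that a corner of any codimension can carry the entire leading term.

\begin{prop}\label{sharp}
For all $l\ge1$, $q\ge0$ and $n\ge l+q+1$ there are an $n$-dimensional complex manifold
with corners $K$ satisfying $Z(q)$ and a line bundle $L$ such that
\[
\dim H^q(K,\cO(L^k))=M_qk^n+o(k^n),\qquad M_q>0,
\]
and only the corner of codimension $l$ contributes to $M_q$.
\end{prop}

\begin{proof}
Let $Y$ be a product of $n-l$ elliptic curves. Choose line bundles $L_0,\dots,L_l$ on $Y$
with translation invariant curvature forms $\theta_0,\dots,\theta_l$, where $\theta_0$ has
index $q$ and the others are negative definite. Let $X$ be the total space of
$L_1^*\oplus\dots\oplus L_l^*$, with points $(v_1,\dots,v_l)$. Put $\rho_a=|v_a|^2-1$, let
$K$ be the closed polydisc bundle $\bigcap\{\rho_a\le0\}$, and let $L$ be the pullback of
$L_0$.

At $x\in Z_J$, the restriction of $\cL_t$ to $T_J(x)$ is the pullback of
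$\sum t_a\theta_a$. For $t\ne0$ it has $n-l\ge q+1$ negative eigenvalues, so $Z(q)$ holds.
If $|J|<l$, the form $\Theta+\cL_t$ is degenerate in the remaining fiber directions, and
the face does not contribute. Let $\Delta$ be the set of $t\in\R_+^l$ for which
$\theta(t)=\theta_0+\sum t_a\theta_a$ has index $q$. It is bounded and relatively open, and
it contains $0$. Since $d^c\rho_a$ has integral $1$ over the unit circle of a fiber,
\eqref{top} gives
\[
M_q=\int_\Delta\Big|\int_Y\frac{\theta(t)^{n-l}}{(n-l)!}\Big|\,dt>0 .
\]
Taylor expansion along the zero section shows that the direct sum of the spaces
\[
H^q(Y,L_0^k\otimes L_1^{i_1}\otimes\dots\otimes L_l^{i_l}),\qquad i\in\mathbb N_0^l,
\]
injects into $H^q(K,\cO(L^k))$. For $i/k\in\Delta$ this summand has dimension
$k^{n-l}|\int_Y\theta(i/k)^{n-l}|/(n-l)!$, by the vanishing and Riemann--Roch theorems on
complex tori \cite[Chapter 3]{BiL}. Summing over $i$, we obtain $k^n$ times a Riemann sum
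for $M_q$. The opposite inequality is Theorem \ref{main}.
\end{proof}

Corner complexes also reach sets without interior points. Let
$\Sigma=\{\zeta_1=\dots=\zeta_l=0\}\subseteq X$ be compact, where the $\zeta_i$ are smooth
real functions with $\partial\zeta_1\wedge\dots\wedge\partial\zeta_l\neq0$ on $\Sigma$.
Thus $\Sigma$ is a generic CR submanifold of codimension $l$ with trivial normal bundle.
Let $\Lambda(q)$ be the set of $(x,\xi)\in\Sigma\times\R^l$ for which
$\Theta+\sum\xi_i\,dd^c\zeta_i$ has index $q$ on $T^{1,0}_x\Sigma$, and put
\[
M_q(\Sigma)=\frac1{n!}\int_{\Lambda(q)}
\Big|\Big(\Theta+d\sum_i\xi_i\,d^c\zeta_i\Big)^n\Big| .
\]
For $l=1$ these are the integrals of \cite{HM}. The cohomology below is that of germs
along $\Sigma$.

\begin{thm}
Suppose that $\sum\xi_i\,dd^c\zeta_i$ has at least $q+1$ negative eigenvalues on
$T^{1,0}_x\Sigma$ for all $x\in\Sigma$ and $\xi\neq0$. Then
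$\dim H^q(\Sigma,\cO(L^k))\le M_q(\Sigma)k^n+o(k^n)$, and
\[
\sum_{i=0}^q(-1)^{q-i}\dim H^i(\Sigma,\cO(L^k))\le
k^n\sum_{i=0}^q(-1)^{q-i}M_i(\Sigma)+o(k^n).
\]
\end{thm}

\begin{proof}
Choose linear forms $\ell_0,\dots,\ell_l$ on $\R^l$ with sum zero, any $l$ of which are
independent. Following a device from \cite{AH}, put
\[
\rho_a=\ell_a(\zeta)-C|\zeta|^2\quad(0\le a\le l),\qquad\rho_*=|\zeta|^2-s,
\]
with $C$ large and then $s>0$ small. Replace $X$ by a tubular neighborhood
$\{|\zeta|^2<2s\}$ of $\Sigma$. At each point outside $\Sigma$, one of
$\rho_0,\dots,\rho_l$ is then negative and another is positive.

For $I\subsetneq\{0,\dots,l\}$, including $I=\emptyset$, let $V_{I\cup\{*\}}=\C$ in degree
$|I|-l$, and let $b$ be the simplicial coboundary. Conditions \ref{cc}(i) and (ii) hold
for small $s$. The stalks of $\cF$ outside $\Sigma$ are zero or augmented cochain complexes
of simplices, hence acyclic. On $\Sigma$ only the top term of such a complex is missing,
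and the coboundary into this term gives a quasi-isomorphism $\cF\to\C_\Sigma$. So
$H^i(V,L^k)=H^i(\Sigma,\cO(L^k))$.

If $S(J,P)$ contains a point outside $\Sigma$, then $P$ meets $\{0,\dots,l\}$ and $J\cup P$
does not contain this set. In that case $V[J,P]$ is acyclic. A nonempty face with
$m^j(J,P)\neq0$ therefore lies in $\Sigma$, and it has $J\subsetneq\{0,\dots,l\}$ and
$j\ge|J|-l$.

Let $x\in\Sigma$ and $t\in\R_+^J$ with $\sum t_a=1$. Then $\xi=\sum t_a\ell_a\neq0$, and
\[
\cL_t=\sum_i\xi_i\,dd^c\zeta_i-2C\sum_i d\zeta_i\wedge d^c\zeta_i .
\]
The last sum is nonnegative, and its kernel $T^{1,0}_x\Sigma$ has codimension $l-|J|$ in
$T_J(x)$. By compactness we can choose $C$ so large that $\cL_t$ has at least $q+1+l-|J|$
negative eigenvalues on $T_J(x)$, for all such $x$, $J$ and $t$. This is \ref{Z}(a), so
$Z(i)$ holds for all $i\le q$.

For $|J|<l$, the set $\Sigma$ has measure zero in $Z_J$. For $|J|=l$ we have $Z_J=\Sigma$,
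with multiplicity one in degree $0$. The corresponding $l+1$ cones
$\{\sum_{a\in J}t_a\ell_a\}$ tile $\R^l$. Hence $M_i=M_i(\Sigma)$, and Theorem \ref{main}
applies.
\end{proof}

\end{document}
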